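# Floer operations and connections for Lefschetz fibrations, from framed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seidel constructed algebraic operations, and connections in the Novikov variable, on the Hamiltonian Floer cohomology groups of a Lefschetz fibration. We give a short proof of his theorem. A nowhere vanishing (1,0)-form on a surface, once scaled up, defines a Floer equation that obeys a pointwise maximum principle. The allowed scales form a convex set. All the operations then come from the differentials $\prod_j(z-\zeta_j)^{r_j-1}dz$.

## 1. Results

Let $W:(E,\omega)\to\mathbb D$ be a proper symplectic Lefschetz fibration over the hyperbolic disc, with trivialized anticanonical bundle. Let $\mathbb K$ be the real Novikov field in the variable $q$.

For $r\in\mathbb Z$, let $H_r=HF^*(E,r)$ be the Floer cohomology of a Hamiltonian whose flow covers, near infinity, a path of isometries of $\mathbb D$ with hyperbolic endpoint and rotation number $r$. The Kodaira–Spencer class $[k]\in HF^2(E,1)$ is the image of $q^{-1}[\omega]$; its cocycle $k$ is recalled in §6.

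**Theorem A** (Seidel [S4, Propositions 2.1–2.5]).

1. *$H_1$ is a unital Gerstenhaber algebra. Each $H_r$ carries an action of $\mathbb Z/r$ and is an equivariant Gerstenhaber module over $H_1$. For $r=1$ it is the diagonal module.*
2. *$\bigoplus_{s\ge0}H_{s+1}$ is a bigraded unital associative algebra, and $\bigoplus_{s\ge0}HF^{*+1}(E,s+1)^{\mathbb Z/(s+1)}$ is a bigraded Lie algebra. Both extend the operations in (1).*
3. *Suppose $[k]=0$. A cochain $\theta$ with $d\theta=k$ determines an additive map $\nabla:H_r\to H_r$ for every $r\in\mathbb Z$, satisfying*
$$\nabla(\gamma x)=\gamma\nabla x+(\partial_q\gamma)x\qquad(\gamma\in\mathbb K).$$
*Adding a cocycle $\xi$ to $\theta$ subtracts $[\xi,\cdot\,]$ from $\nabla$.*

For $r\notin\mathbb Z$, one defines $HF^*(E,r)$ using rotation through $2\pi r$. The direct limit of these groups is $SH^*(E)$, and there is a family of connections $\nabla_c$ along their continuation maps [S3]. We also reprove the comparison with that theory.

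**Theorem B** ([S4, Propositions 2.7 and 2.10]). *Let $r_2<r<r_0$, with $r\in\mathbb Z$ and $r_0,r_2\notin\mathbb Z$. The usual continuation map factors as*
$$HF^*(E,r_2)\xrightarrow{C_{\rm in}}H_r\xrightarrow{C_{\rm out}}HF^*(E,r_0).$$
*Hence $\varinjlim H_r\cong SH^*(E)$. If $[k]=0$ and $r_1=r_0-r_2>1$ is not an integer, then $\nabla_{r-1}=C_{\rm out}\nabla C_{\rm in}$ for corresponding bounding cochains.*

### Previous work

The product on $H_1$ is due to Abouzaid and Ganatra (unpublished). The only proof of these theorems that I know is Seidel's; the sequel [S4½] develops the same approach for open strings. That proof has two substantial parts.

- It determines the homotopy types of spaces of flat and nonnegatively curved $PSL_2(\mathbb R)$-connections, and the action of Dehn twists on them. This uses Krein theory of positive paths, the Milnor–Wood inequality and Goldman's theorem [S4, §§3–5, 7].
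- It keeps solutions away from infinity using Gromov compactness in a compactification of $E$, the Diederich–Sukhov theorem on Levi convex boundaries, and the Schwarz lemma [S4, §§8–9].

### What is new

We replace both parts by the elementary Lemmas 1–3. The resulting $C^0$ bound needs no energy bound. Theorem B reduces to one explicit interpolation.

We retain the standard Floer theory of compact targets, stated in §4, which Seidel also takes as given. We also retain his formula for $\nabla$. No result of [S4] is used in the proofs.

Some ingredients have precedents. Coupling a superpotential to a differential on the domain is the idea of the Witten equation (see [GMW, Wa]). On the flat plane, our connection is that of the Prytz planimeter [Fo]. Integer labels and cyclic actions are familiar from framed field theories [SS]. The configuration space relations in §5 are Cohen's [Co].

## 2. A maximum principle

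We use only the following property of $W$, which is part of the setup in [S4]. Over some annulus $\rho_0\le|w|<1$, it is a submersion with symplectic fibres, and $\omega$ agrees on their orthogonal complements with the pullback of the hyperbolic area form. Put
$$E_0=W^{-1}\{|w|\le\rho_0\}.$$
This set is compact. We may increase $\rho_0<1$ whenever convenient.

The infinitesimal isometries of $\mathbb D$ are $(b+i\alpha w-\bar bw^2)\partial_w$, with $b\in\mathbb C$ and $\alpha\in\mathbb R$. Their Hamiltonians are
$$H_{b,\alpha}=\frac{\operatorname{Im}(b\bar w)+\frac14\alpha(1+|w|^2)}{1-|w|^2}.$$

A *base datum* on a Riemann surface $S$ consists of a complex one-form $b$ and a real one-form $\alpha$. We consider Floer's equation $(du-X_K)^{0,1}=0$ for $u:S\to E$. Here $K$ is a one-form on $S$ with values in $C^\infty(E)$, and the compatible almost complex structure $J$ depends on the point of $S$. Outside $E_0$, we require that $K=W^*H_{b,\alpha}$ and that $W$ be $J$-holomorphic.

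In a local coordinate $z=s+it$, write
$$b=f\,d\bar z+g\,dz,\qquad \alpha=a\,d\bar z+\bar a\,dz,\qquad \kappa=\operatorname{Re}(ia_z)=-\tfrac14d\alpha(\partial_s,\partial_t).$$
Where $u\notin E_0$, the function $w=W\circ u$ satisfies
$$w_{\bar z}=f+iaw-\bar gw^2.\tag{1}$$
With $\rho=|w|$, set
$$M=\kappa+\frac{|f|^2}{\rho^2}-\rho^2|g|^2+\operatorname{Re}\Big(\bar w\Big[\frac{f_z-i\bar af}{\rho^2}-(g_{\bar z}-iag)\Big]\Big).\tag{2}$$
A holomorphic change of coordinate multiplies $M$ by a positive function. Call the base datum *admissible* if $M\ge0$ for all $z$ and all $\rho_0\le|w|\le1$.

**Lemma 1.** *Let $S$ be connected and the base datum admissible. If $|W\circ u|$ attains a maximum greater than $\rho_0$, then it is constant.*

*Proof.* Where $|w|>\rho_0$, put $L=\log|w|$ and $Y=w_{\bar z}/w=f/w+ia-\bar gw$. Then
$$L_{z\bar z}=\operatorname{Re}Y_z,\qquad w_z/w=2L_z-\bar Y,$$
$$Y_z=f_z/w+ia_z-\overline{g_{\bar z}}\,w-(f/w+\bar gw)\,w_z/w.$$
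Substitute for $w_z/w$. The terms containing $fg$ and $\bar f\bar g$ have purely imaginary sum, and we obtain
$$L_{z\bar z}+2\operatorname{Re}\big((f/w+\bar gw)L_z\big)=M\ge0.$$
By Hopf's strong maximum principle [GT, Theorem 3.5], the set where the maximum is attained is open. It is also closed. ∎

**Lemma 2.** *(a) If $g=0$, then for $0<\rho\le1$,*
$$M\ge\kappa+\rho^{-1}\big(|f|^2-|f_z-i\bar af|\big).\tag{3}$$

*(b) Let $r\in\mathbb Z$ and $\lambda>\pi|r|$. Let $\chi(s)\in[0,1]$ satisfy $|\chi'|\le2(\lambda-\pi|r|)$. Then the datum*
$$\alpha=0,\qquad b=\lambda e^{2\pi irt}\,(i\,dt-\chi\,ds)\tag{4}$$
*on $\mathbb R\times\mathbb R/\mathbb Z$ is admissible, provided $\rho_0\ge\pi|r|/\lambda$.*

*Proof.* Part (a) is immediate from (2). For $\alpha=0$, rearrange (2) as
$$M=\rho^2(|f|^2-|g|^2)+\operatorname{Re}\big(\bar w(f_z-g_{\bar z})\big)+(\rho^{-2}-1)\big[(1+\rho^2)|f|^2+\operatorname{Re}(\bar wf_z)\big].$$
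In (4), $f=-\frac\lambda2e^{2\pi irt}(1+\chi)$ and $g=\frac\lambda2e^{2\pi irt}(1-\chi)$. Hence
$$|f|^2-|g|^2=\lambda^2\chi,\qquad |f_z-g_{\bar z}|=\pi|r|\lambda\chi.$$
The first two terms of $M$ therefore sum to at least $\rho\lambda\chi(\rho\lambda-\pi|r|)\ge0$. The last term is nonnegative because $1+\rho^2\ge2\rho$ and
$$|f_z|\le\tfrac\lambda2\big(\pi|r|(1+\chi)+\tfrac12|\chi'|\big)\le\tfrac{\lambda^2}2(1+\chi)\le2|f|^2.\qquad∎$$

We call (4) with $\chi=0$ the *end model* $(r,\lambda)$. In the rotating coordinate $w'=e^{-2\pi irt}w$, its flow is
$$\dot w'=i(\lambda w'^2-2\pi rw'+\lambda).$$
This vector field has two zeros on the unit circle, with derivatives $\pm2\sqrt{\lambda^2-\pi^2r^2}$. So the holonomy is hyperbolic with rotation number $r$. Every hyperbolic conjugacy class occurs for some $\lambda$.

## 3. Framings give admissible data

A *surface* will be a Riemann sphere with one output puncture and $m\ge0$ input punctures. Near each puncture we fix a coordinate $y=e^{-2\pi(s+it)}$, with $y=0$ at an input and $y=\infty$ at the output. Gluing identifies $y_{\rm in}=\varepsilon y_{\rm out}$ for small $\varepsilon>0$.

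Label each puncture by an end model $(r,\lambda)$. A *framing* is a nowhere zero smooth (1,0)-form, taken up to multiplication by positive functions, which equals $y^{r-1}dy$ near each puncture. Framings glue when the labels agree. The *standard representative* near a puncture is
$$-\lambda e^{-2\pi irt}(ds+i\,dt).$$
Its complex conjugate is the form $b$ in (4) with $\chi=1$.

A *scale* is a representative $\eta$ of the framing which is standard near the punctures and which, written locally as $\eta=dz/v$, satisfies
$$|v_{\bar z}|<1.$$
Since $v\partial_z$ is a vector field, $|v_{\bar z}|$ does not depend on the coordinate. For $\alpha=0$ and $b=\bar\eta$, we have $f=1/\bar v$ and $|f_z|=|v_{\bar z}||f|^2$. So this datum is admissible by (3).

A *decoration* is a scale together with a smooth function $\chi:S\to[0,1]$ that vanishes near the punctures. We require $\chi=1$ except on cylinders where the scale is standard. On those cylinders, $\chi$ must be a function of $s$ as in Lemma 2(b).

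Using (4) on these cylinders and $b=\bar\eta$ elsewhere, a decoration gives an admissible base datum. It equals the end models near the punctures.

**Lemma 3.** *Consider a family of framed surfaces over a compact manifold with corners $P$, possibly broken over $\partial P$. Any consistent choice of decorations over $\partial P$ extends over $P$.*

*Proof.* For a fixed framing, the vector fields $v\partial_z$ of its scales form a convex set. Indeed, they are positive multiples of one another, and the condition $|v_{\bar z}|<1$ is convex.

This set is nonempty. Take any representative that is standard on the ends. Multiply $v$ by a function $\varphi$ which is a small positive constant on the remaining compact part and rises slowly to $1$ along the ends. The inequality holds on the compact part because the constant is small. On the ends,
$$|(\varphi v)_{\bar z}|\le\frac{\pi|r|}{\lambda}+\frac{|\varphi'|}{2\lambda}<1.$$
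The construction works locally in families. By a partition of unity on the parameter space, scales therefore extend over any compact unbroken family.

Now extend the given decorations over a collar of $\partial P$ by gluing; on the necks they all equal the end models. Over a further collar, deform $\chi$ linearly to a function that differs from $1$ only far out on the ends. This preserves the bound on $\chi'$. Extend the scales over the rest of $P$. Finally, place the cutoff $\chi$ beyond the points where all these scales have become standard. ∎

## 4. Floer theory

On each end we use an end model. In §7 only, we also use the *rotational* model $b=0$, $\alpha=2\pi r\,dt$, with slope $r\notin\mathbb Z$. In either case the holonomy has no fixed point in $\rho_0\le|w|<1$.

Apply Lemma 1 to $s$-independent solutions. It shows that every one-periodic orbit lies in $E_0$ and meets its interior. Applying it again gives:

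> For admissible data, every solution asymptotic to periodic orbits lies in the compact set $E_0$.

This puts us in the classical setting. The curvature of $K$ vanishes along ends and long necks (in §7 it decays exponentially), so geometric and topological energy differ by a bounded amount.

Transversality is achieved by perturbing inside $E_0$, whose interior every solution meets. A holomorphic sphere either meets that interior, or projects holomorphically to $\mathbb D$ and so lies in a fibre. In both cases $J$ can be varied freely along part of it. As $c_1=0$, spheres generically sweep out a set of codimension at least four.

### The standard package

We use the following facts for generic data. See [HS, FHS, PSS] for the analysis, and [S3, AGV] for families. Our sign conventions are Seidel's.

**(F1) Complexes.** Each end model, with a choice of Hamiltonian and $J$, gives a finite-dimensional graded complex over $\mathbb K$. Fix a real linear combination $\Omega$ of proper oriented codimension two submanifolds, dual to $[\omega]$ and disjoint from the orbits. We weight solutions by $q^{u\cdot\Omega}$. This differs from weighting by topological energy only by rescaling generators.

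**(F2) Families.** A family of surfaces with admissible data over a compact oriented manifold with corners $P$ gives a multilinear map $\phi_P$ of degree $-\dim P$. With $\delta\phi=d\phi-(-1)^{|\phi|}\phi d$,
$$\delta\phi_P=(-1)^{\dim P-1}\phi_{\partial P}.$$
A broken face $P_1\times P_2$ contributes $(-1)^{\dim P_1\dim P_2}\phi_{P_1}\circ_i\phi_{P_2}$. Composition and permutation of inputs follow the Koszul rule. The translation-invariant cylinder gives the identity.

**(F3) Divisor axiom.** One may add a marked point, constrained to map to $q^{-1}\Omega$. This raises the degree by two, and the boundary formula still holds.

Let $\partial$ apply $\partial_q$ to the coefficients in the basis of orbits. Since $\partial_qq^{u\cdot\Omega}=q^{-1}(u\cdot\Omega)q^{u\cdot\Omega}$, commutators with $\partial$ count intersections with $q^{-1}\Omega$. Precisely:

- $R=\partial d-d\partial$ is the operation of the translation-invariant cylinder whose marked point runs anticlockwise around $|y|=1$ [S3, §9].
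- If $C$ is the chain map of a cylinder, then $C'=\partial C-C\partial$ is the operation in which the marked point ranges over that whole cylinder.

### Consequences

Lemma 3 and (F2) give the principle used in §5:

> A closed oriented family of framed surfaces induces an operation on cohomology. It depends only on the bordism class of the family, and gluing corresponds to composition.

In particular, the framed cylinder $(\mathbb C^*,z^{r-1}dz)$ canonically identifies the groups defined by different $\lambda$ and different Floer data.

These groups are the $H_r$, whichever path of isometries $G(t)$ is used to define the latter. To see this, choose $\lambda$ so that the model flow $G_\lambda$ satisfies $G(1)=cG_\lambda(1)c^{-1}$ for some isometry $c$. The loop $G(t)cG_\lambda(t)^{-1}$ transforms one flow into the other. It is contractible because the rotation numbers agree. Pulling back the Hamiltonians of a contraction lifts it to a loop of Hamiltonian diffeomorphisms of $E$, and this loop identifies the Floer complexes.

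*Remark.* At $w=e^{i\vartheta}$, put $\Theta=\alpha+2\operatorname{Im}(b\bar w)=\Theta_1ds+\Theta_2dt$. Then (2) gives
$$4M=\partial_t\Theta_1-\partial_s\Theta_2+\Theta_2\partial_\vartheta\Theta_1-\Theta_1\partial_\vartheta\Theta_2,$$
which is the curvature acting on $\partial\mathbb D$. Thus decorations are nonnegatively curved connections, and the cocycle $k$ and the module bracket below are instances of those defined in [S4].

## 5. The operations

### Explicit framings

Let $\mathcal F(r_1,\dots,r_m)$ be the space of distinct points $\zeta_i\in\mathbb C$ and unit complex numbers $\mu_i$, called *markers*, such that
$$\mu_i^{r_i}\prod_{j\ne i}(\zeta_i-\zeta_j)^{r_j-1}>0\quad\text{for all }i.\tag{5}$$
Give $\mathbb C\setminus\{\zeta_1,\dots,\zeta_m\}$ the coordinates $y_0=z$ and $y_i=(z-\zeta_i)/\mu_i$, and the form
$$\eta=\prod_j(z-\zeta_j)^{r_j-1}dz.$$
The output label is $r_0=1+\sum_j(r_j-1)$. By (5), the argument of $\eta/(y_i^{r_i-1}dy_i)$ tends to zero at each puncture. Cutting off this small argument gives a framing, canonically up to homotopy.

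**Gluing rule.** Up to canonical homotopy, gluing $(\zeta',\mu')$ into the $i$-th input replaces $(\zeta_i,\mu_i)$ by the cluster
$$(\zeta_i+\varepsilon\mu_i\zeta'_l,\ \mu_i\mu'_l)_l.$$

Indeed, where $|z-\zeta_i|\ge\sqrt\varepsilon$, the differential of the new configuration is $\eta$ times a function close to $1$. Where $|z-\zeta_i|\le\sqrt\varepsilon$, substitute $z=\zeta_i+\varepsilon\mu_iz'$. By (5), the differential becomes $\eta'$ times a function of small argument. So the new framing is uniformly close to the glued one, and linear interpolation of the argument joins them.

The new markers satisfy (5) after a small rotation. A label $0$ will occur only together with labels $1$, and then (5) is vacuous at that point.

The case $m=0$ is the *cap* $(\mathbb C,dz)$. It gives a class $e\in H_1$. Gluing it in deletes a point labelled $1$.

### The cyclic action

Let $\psi(|z|)$ go from $0$ near $z=0$ to $1$ near $z=\infty$. Define $\Sigma:H_r\to H_r$ by the framing
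$$e^{2\pi i\psi}z^{r-1}dz$$
on $\mathbb C^*$. Replacing $\psi$ by $-\psi$ gives the inverse.

For $r\ne0$, deform $\psi$ to the constant $1$, turning the input marker to compensate. This shows that $\Sigma$ is the operation of $(0,e^{-2\pi i/r})\in\mathcal F(r)$. By the gluing rule, precomposition with $\Sigma$ turns a marker through $-2\pi/r$, and postcomposition turns the whole configuration. In particular $\Sigma^r=1$.

### Proof of Theorem A(1)

Take labels $(1,\dots,1,r)$ and set $\mu_m=1$. By (5), each other marker $\mu_i$ must point in the direction $(\zeta_i-\zeta_m)^{1-r}$. So every point of the configuration space $\mathrm{Conf}_m(\mathbb C)$ determines a framed surface.

Oriented bordism equals homology in degrees at most two. Hence each class in $H_{\le2}(\mathrm{Conf}_m)$ gives an operation $H_1^{\otimes(m-1)}\otimes H_r\to H_r$. Define the product by a point of $\mathrm{Conf}_2$, and the bracket by the circle $(\zeta_1,\zeta_2)=(e^{i\vartheta},0)$.

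The gluing rule shows that $e$ acts as the identity. For $r=1$ the construction is symmetric in the points, so both operations are graded symmetric. This is the sign convention for the bracket in [S4]. The remaining relations are
$$(x_1x_2)x_3=x_1(x_2x_3),$$
$$[x_1,x_2x_3]=[x_1,x_2]x_3+(-1)^{(|x_1|-1)|x_2|}x_2[x_1,x_3],$$
$$[[x_1,x_2],x_3]+(-1)^{|x_1|}[x_1,[x_2,x_3]]+(-1)^{(|x_1|-1)|x_2|}[x_2,[x_1,x_3]]=0.$$

The first holds because $\mathrm{Conf}_3$ is connected.

For the second, the homology class of a loop in $\mathrm{Conf}_3$ is determined by the winding numbers of $\zeta_1-\zeta_2$, $\zeta_1-\zeta_3$ and $\zeta_2-\zeta_3$. The three terms have winding numbers $(1,1,0)$, $(1,0,0)$ and $(0,1,0)$.

For the third, let $\mathbb T_{ij}\subset\mathrm{Conf}_3$ be the torus on which a close pair $\zeta_i,\zeta_j$ circles the remaining point (angle $\vartheta_1$) and spins (angle $\vartheta_2$). Under $\mathrm{Conf}_3\simeq S^1\times(\mathbb C\setminus\{0,1\})$, these tori are $S^1$ times the three boundary circles of a pair of pants. So their classes sum to zero. By the gluing rule, each double bracket maps to its torus by
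$$(\vartheta_1,\vartheta_2)\mapsto(\vartheta_1,\ \vartheta_2+\arg\mu(\vartheta_1)),\tag{6}$$
where $\mu$ is the marker at which we glue. This map has degree one, so the relation follows.

For equivariance, use the framing $e^{2\pi i\psi}z^{r-1}dz$ on $\mathbb C^*\setminus\{\zeta_1\}$. It determines the marker at $\zeta_1$, since the label there is $1$. Slide the support of $d\psi$ from near $0$ to near $\infty$. This gives $x_1\cdot\Sigma x_2=\Sigma(x_1x_2)$ and $[x_1,\Sigma x_2]=\Sigma[x_1,x_2]$. ∎

### Proof of Theorem A(2)

Now all $r_i\ge1$. The operations are bigraded because $r_0-1=\sum_i(r_i-1)$.

*The product.* Given real lifts $a_{ij}$ of $\arg(\zeta_i-\zeta_j)$, solve (5) by setting $\mu_j=e^{it_j}$, where
$$r_it_i+\sum_{j\ne i}(r_j-1)a_{ij}=0\quad\text{for all }i.\tag{7}$$
Define the product by two points on a vertical line, with $a_{12}=-\pi/2$ and $a_{21}=\pi/2$.

When gluing at the $i$-th input, add $t_i$ to all the lifts inside the inserted cluster. Keep the old lifts between the cluster and the other points. In the limit $\varepsilon\to0$ this preserves (7), because $r_i=1+\sum_l(r'_l-1)$.

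In either triple product, rotate the inserted pair back through the angle $t_i$, solving (7) along the way. We arrive at three points in order on a vertical line, with $a_{jl}=-\pi/2$ and $a_{lj}=\pi/2$ for $j<l$. Such configurations form a connected set, so the product is associative.

If one of the two labels is $1$, the marker at the other point is $1$. So $e$ is a two-sided unit, and the product extends the one in (1).

*The bracket.* The map $\mathcal F(r_1,\dots,r_m)\to\mathrm{Conf}_m$ is a principal covering with group $\prod_i\mathbb Z/r_i$. Its deck transformations precompose operations with powers of $\Sigma$. The rational homology of the base is the space of coinvariants. Hence, on invariant inputs, the operation of a rational class of degree at most two depends only on its image in $H_*(\mathrm{Conf}_m;\mathbb Q)$.

Let $\tilde P\subset\mathcal F(r_1,r_2)$ be the preimage of the circle $(e^{i\vartheta},0)$. Define the bracket to be $(r_1r_2)^{-1}\phi_{\tilde P}$. Its class maps to that of the circle, so it is graded symmetric and extends the bracket in (1).

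Rotating all points and markers through an angle $\sigma$ multiplies the left side of (5) by $e^{ir_0\sigma}$. So rotation through $2\pi/r_0$ preserves the oriented family $\tilde P$, and the bracket has invariant values.

Each double bracket maps to its torus $\mathbb T_{ij}$ by (6), now defined on a product of two coverings. The degree is the product of the covering degrees, which cancels the normalizing factors. The Jacobi identity follows as before. ∎

## 6. The connection

The cap with marked point $0$ gives, by (F3), the degree two cocycle $k$. This is the definition of the Kodaira–Spencer cocycle in [S4, §10c].

### Proof of Theorem A(3)

Let $A$ be the closed annulus compactifying $\{0<|\zeta|<1\}$, with its complex orientation. To $\zeta$, assign the framed cylinder $(\mathbb C^*,z^{r-1}dz)$ with marked point $\zeta$. Let this family break at the boundary as follows.

- As $\zeta\to0$, the marked point leaves through the input, on a translation-invariant cylinder. This face contributes $CR$, where $C$ is the chain map of the remaining cylinder. The map $C$ induces the identity on $H_r$, and may be taken to be the identity.
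- As $|\zeta|\to1$, stretch a neck around $\zeta$ in the coordinate $y=\int_\zeta^zz^{r-1}dz$. The framing there is $dy$, and the marker is $\zeta^{1-r}$. So the surface breaks into the marked cap and the family defining the module bracket. This face contributes $[k,\cdot\,]$.

Lemma 3 extends the decorations over $A$. By (F2), the operation $T=\phi_A$ satisfies
$$\delta T=CR-[k,\cdot\,].$$
Given $d\theta=k$, put
$$\nabla=C\partial+T-[\theta,\cdot\,].\tag{8}$$
We have $\delta(C\partial)=-CR$. Since the bracket is closed and of odd degree, $\delta[\theta,\cdot\,]=-[k,\cdot\,]$. Hence $\delta\nabla=0$, and $\nabla$ descends to $H_r$.

The last two terms of (8) are $\mathbb K$-linear, so
$$\nabla(\gamma x)=\gamma\nabla x+(\partial_q\gamma)\,Cx.$$
On cohomology this is the Leibniz rule. Replacing $\theta$ by $\theta+\xi$ in (8) subtracts $[\xi,\cdot\,]$. ∎

### Independence of choices

Formula (8) makes sense for any admissible data on this family of surfaces, with any models on the ends.

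**Lemma 4.**

*(a) A homotopy of such data that fixes the cap does not change $\nabla$ on cohomology.*

*(b) Attaching cylinders at the output and input, and letting the marked point also cross the input cylinder, replaces $\nabla$ by $C_{\rm out}\nabla C_{\rm in}$.*

*(c) Suppose a path of caps leads from the given one to a broken one, consisting of a cylinder $C_{\rm cap}$ and a cap with cocycle $\tilde k$. Let $\nu$ be the cochain of this path, so $d\nu=C_{\rm cap}\tilde k-k$. Append the path to the family. Then (8) for the new family and a cochain $\tilde\theta$ equals (8) for the old family and $\theta=C_{\rm cap}\tilde\theta-\nu$.*

*Proof.* (a) Write $\beta$ for the bracket. Let hats denote the operations of the homotopy, and superscripts its endpoints. By (F2),
$$\delta\hat C=C^1-C^0,\qquad\delta\hat\beta=\beta^0-\beta^1,\qquad\delta\hat T=T^1-T^0-\hat\beta(k,\cdot)-\hat CR.$$
Therefore
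$$\delta\big(\hat C\partial+\hat T+\hat\beta(\theta,\cdot)\big)=\nabla^1-\nabla^0.$$

(b) The claim for the output is immediate. For the input,
$$\nabla C_{\rm in}=CC_{\rm in}\partial+(CC'_{\rm in}+TC_{\rm in})-[\theta,C_{\rm in}\,\cdot\,].$$
By (F3), the middle term is the operation of the enlarged annulus.

(c) Appending the path adds $[\nu,\cdot\,]$ to $T$ and replaces the bracket by $[C_{\rm cap}\,\cdot\,,\cdot\,]$. ∎

By Lemma 3, any two choices of decorations with the same end data and cap are homotopic. This includes the broken choices in (b) and (c). So $\nabla$ does not depend on the decorations, on the numbers $\lambda$, or on the perturbation data, provided $\theta$ is transported as in (c).

## 7. Proof of Theorem B

### Rotational data

Data with $b=0$ and $d\alpha\le0$ are admissible by (3), and they form a convex set. They define the usual continuation maps between non-integer slopes.

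Seidel's $\nabla_c$ is (8) for such data, on a family whose marker at $\zeta$ turns $-c$ times. Our marker is $\zeta^{1-r}$, so our family gives $\nabla_{r-1}$. By convexity and Lemma 4, we may choose any convenient $\alpha$.

Put $\varepsilon=1-|\zeta|$ and
$$h=r_2\log|z|+\tfrac{r_1}2\log\big(|z-\zeta|^2+\varepsilon^2\big),\qquad a=-ih_{\bar z}.$$
Then $\kappa=h_{z\bar z}\ge0$. The datum converges exponentially to the rotational models of slope $r_2$ at the input, $r_0$ at the output, and $r_1$ on the neck around $\zeta$. The cap has coordinate $y/\varepsilon$.

### The interpolation

Choose conformal metrics on the surfaces, compatible with breaking and equal to $ds^2+dt^2$ on the ends and necks. Let $\eta=z^{r-1}dz$. Choose smooth functions $F>0$ and $G$ such that
$$(F,G)(\ell)=(e^\ell,1)\ \text{ for }\ell\le-1,\qquad(F,G)(\ell)=(1,0)\ \text{ for }\ell\ge0.$$
For $\tau\in\mathbb R$ and a large constant $\Lambda$, set
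$$\ell=\tau+\log|\eta|-h,\qquad b=\Lambda F(\ell)\frac{\bar\eta}{|\eta|},\qquad a=-iG(\ell)h_{\bar z}.\tag{9}$$

This datum is admissible for every $\tau$:

- Where $\ell\le-1$, we have $b=\Lambda e^{\tau-h}\bar\eta$ with $\eta$ holomorphic. So $f_z-i\bar af=f_z+h_zf=0$ and $\kappa\ge0$, and (3) applies.
- Where $\ell\ge-1$, we have $|f|\ge\mathrm{const}\cdot\Lambda$, while $|f_z-i\bar af|=O(\Lambda)$ and $\kappa=O(1)$. These bounds are uniform in $\zeta$ and $\tau$, because the derivatives of $\ell$, $h$ and $\eta/|\eta|$ are uniformly bounded in our metrics. So (3) applies for large $\Lambda$.

Where $\ell\ge0$, (9) is the datum of the scale $\Lambda\eta/|\eta|$, which is standard on the ends and necks. On their long stretches with $\ell>0$, insert a cutoff $\chi$ as in Lemma 2(b). We can choose it smoothly in the parameters, since any fixed bound on $\chi'$ is allowed for large $\Lambda$.

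### The two limits

As a function of $\log|y|$, the function $\ell$ has asymptotic slope $r-r_2>0$ at the input, $r-r_0<0$ at the output, and $1-r_1<0$ on the neck. Thus $\ell$ tends linearly to $-\infty$ at both punctures, and increases linearly along the neck towards the cap.

For each finite $\tau$, the ends are therefore rotational, of slopes $r_2$ and $r_0$. The cap that breaks off at $|\zeta|=1$ is a fixed decorated cap with label $(1,\Lambda)$. Let $\theta$ bound its cocycle; by §6, using this value of $\lambda$ loses nothing.

**As $\tau\to+\infty$,** the transition regions $-1\le\ell\le0$ run off along the two ends. They give cylinders $C_{\rm in}$ and $C_{\rm out}$, defined by (9) with $h=r_2\log|z|$ and $h=r_0\log|z|$ respectively. Between them lies the decorated family of §6. By Lemma 4(b), the limit gives $C_{\rm out}\nabla C_{\rm in}$.

**As $\tau\to-\infty$** with $\zeta$ fixed, $b\to0$ and we recover the rotational family. If $\varepsilon\to0$ at the same time, the datum on the cap depends on the parameter
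$$\tau+(1-r_1)\log\varepsilon\in[-\infty,\infty].$$
This parameter describes a path from the rotational cap to a broken cap. The latter consists of the decorated cap followed by a cylinder $C_{\rm cap}$ from label $(1,\Lambda)$ to slope $r_1$. By Lemma 4(c), the limit gives $\nabla_{r-1}$ for the bounding cochain $C_{\rm cap}\theta-\nu$.

Lemma 4(a) now gives $\nabla_{r-1}=C_{\rm out}\nabla C_{\rm in}$.

Finally, apply (9) with $\zeta=0$ and no marked point. This requires only $r_2<r<r_0$. It shows that $C_{\rm out}C_{\rm in}$ is the usual continuation map. The sequence
$$\cdots\to HF^*(E,r-\tfrac12)\to H_r\to HF^*(E,r+\tfrac12)\to H_{r+1}\to\cdots$$
therefore has direct limit equal to both $SH^*(E)$ and $\varinjlim H_r$. ∎

*Remark.* In [S4], data are constant near a rotational end, whereas our $b$ decays exponentially there. To match the conventions, insert far out on that end a band with $\kappa>0$ that changes the slope slightly. This composes the map with a continuation isomorphism. Since $b$ is arbitrarily small on the band, (3) allows us to cut it off there. So $C_{\rm in}$ and $C_{\rm out}$ are continuation maps in the sense of [S4].
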